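\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[width=15.00cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Nodal Lengths in Shrinking Caps of $S^2$:\\ a Short Proof of the Variance Asymptotics\\ and of the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Todino's theorem that the nodal length of a random spherical harmonic in a shrinking cap has logarithmic variance and Gaussian fluctuations. We use no asymptotic expansion of the two-point correlation function of the nodal set. Instead we observe that the logarithmic variance of a quartic functional of the field and its gradient is governed by a single number, obtained by evaluating the functional on a plane wave. This gives at once the variance constant and the equivalence with the sample trispectrum. The estimates are uniform from the wavelength scale up to the hemisphere. They also show that, for very slowly shrinking caps, the original variance formula needs the exact area of the cap in place of $\pi r^2$.
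\end{abstract}

\begin{itemize}
\item \textbf{Keywords and Phrases:} Random Spherical Harmonics, Nodal Length, Wiener Chaos, Sample Trispectrum, Central Limit Theorem.
\item \textbf{AMS Classification:} 60G60, 60F05, 35P20, 33C55.
\end{itemize}

\section{Introduction and Background}

The random spherical harmonic of degree $\ell$ is the centred Gaussian field $T_\ell$ on $S^2$ with
$$E[T_\ell(x)T_\ell(y)]=P_\ell(\cos d(x,y)),$$
where $P_\ell$ is the Legendre polynomial and $d$ is the geodesic distance. Its realizations solve $\Delta_{S^2}T_\ell=-\ell(\ell+1)T_\ell$. The total nodal length $\cZ(T_\ell)=\len(T_\ell^{-1}(0))$ is of order $\ell$ \cite{DF}, but its fluctuations are very small. In agreement with a prediction of Berry \cite{Berry}, Wigman \cite{W} proved that
\begin{equation}\label{wigman}
\Var(\cZ(T_\ell))=\frac1{32}\log\ell+O(1).
\end{equation}

Wiener chaos expansions, applied to level curves in \cite{KL} and to toral eigenfunctions in \cite{MPRW}, explain this: the second chaotic component vanishes and the fourth one dominates. Marinucci, Rossi and Wigman \cite{MRW} showed that $\cZ(T_\ell)$ is asymptotically fully correlated with a multiple of the sample trispectrum $\int_{S^2}H_4(T_\ell(x))\,dx$, where $H_n$ is the $n$-th Hermite polynomial, and they deduced a Central Limit Theorem. The planar analogues are due to Nourdin, Peccati and Rossi \cite{NPR} and to Vidotto \cite{V}.

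Shrinking domains were studied on the torus in \cite{BMW}, and on surfaces without conjugate points, very near the wavelength scale, in \cite{DNPR}. On the sphere, Todino \cite{T} treated all caps of radius $r_\ell\to0$ with $r_\ell\ell\to\infty$. She obtained a variance asymptotic to $\frac1{256}r_\ell^2\log(r_\ell\ell)$, full correlation with the local trispectrum, and a Central Limit Theorem. Her proof rests on the expansions of two correlation functions established in \cite[Proposition 3.5]{W} and \cite[Proposition 3.1]{MRW}. Our purpose is to prove these results directly, from the leading asymptotics of $P_\ell$ and $P_\ell'$.

\section{Main Results}

Let $B_r$ be the cap of radius $r$ around the North Pole $N$, and let $|B_r|=2\pi(1-\cos r)$ be its area. The local nodal length and the local sample trispectrum are
$$\cZ_{\ell,r}:=\len(T_\ell^{-1}(0)\cap B_r),\qquad
\cM_{\ell,r}:=-\frac1{96}\sqrt{\frac{\ell(\ell+1)}2}\int_{B_r}H_4(T_\ell(x))\,dx .$$
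Throughout, $\ell$ is larger than an absolute constant and $r=r_\ell$ is any radius with
$$2/\ell\le r\le\pi/2 .$$
The implied constants do not depend on $\ell$ or $r$.

\begin{thm}\label{thm:var}
We have
\begin{equation}\label{variance}
\Var(\cZ_{\ell,r})=\frac{|B_r|}{256\pi}\log(r\ell)+O(r^2).
\end{equation}
\end{thm}

\begin{thm}\label{thm:clt}
Let $\cN$ be a standard Gaussian variable and $d_W$ the Wasserstein distance. As $r\ell\to\infty$,
$$d_W\bigg(\frac{\cZ_{\ell,r}-E[\cZ_{\ell,r}]}{\sqrt{\Var(\cZ_{\ell,r})}},\,\cN\bigg)=O\bigg(\frac1{\sqrt{\log(r\ell)}}\bigg).$$
In particular, the standardized nodal length converges in distribution to $\cN$.
\end{thm}

The link with the trispectrum comes out of the same computation as the variance.

\begin{prop}\label{prop:corr}
Both $\Var(\cM_{\ell,r})$ and $\Cov(\cZ_{\ell,r},\cM_{\ell,r})$ satisfy the asymptotics \eqref{variance}. Hence, as $r\ell\to\infty$,
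$$\Corr(\cZ_{\ell,r},\cM_{\ell,r})=1+O\bigg(\frac1{\log(r\ell)}\bigg).$$
\end{prop}

\begin{rem}\label{rem:area}
In \cite[Theorem 2.1]{T} the variance is stated as $\frac1{256}r^2\log(r\ell)+O(r^2)$ whenever $r\to0$ and $r\ell\to\infty$. Since $|B_r|=\pi r^2-\frac\pi{12}r^4+O(r^6)$, Theorem \ref{thm:var} gives
$$\Var(\cZ_{\ell,r})=\frac{r^2}{256}\log(r\ell)-\frac{r^4}{3072}\big(1+O(r^2)\big)\log(r\ell)+O(r^2).$$
So the formula of \cite{T} follows whenever $r^2\log(r\ell)=O(1)$, and in particular for all $r=O(1/\sqrt{\log\ell})$. In the remaining cases, such as $r=1/\log\log\ell$, its leading term is correct but its remainder is not, and \eqref{variance} is the form in which it holds. The difference comes from the tangent plane approximation in \cite[Lemma B.3]{T}, whose proof contains a relative error $O(r^2)$ that is absent from its statement.
\end{rem}

\subsection{Comparison with earlier proofs}

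\begin{itemize}
\item The correlation function expansions of \cite{W} and \cite{MRW} are not needed. Neither are the smooth approximations of $1_{B_r}$, the distance distribution of the cap and the passage to the tangent plane used in \cite{T}. Apart from textbook facts, we use only two classical formulas for Jacobi polynomials and the Stein--Malliavin bound.

\item The fourth chaotic component is a sum of six Hermite terms. In \cite{NPR} their variances and covariances are computed one by one, and in \cite{MRW} each term is correlated with $H_4$. Here all of this is replaced by one application of the binomial theorem (Proposition \ref{prop:quartic}), which is our main simplification. More compact forms of the chaos expansion are given in \cite{MRT,ST1}. The closest idea is due to Gass \cite{G}, who treats chaos coefficients as multilinear forms and tests them against the spectral measure, obtaining the order of the variance and a Central Limit Theorem for Euclidean random waves. Proposition \ref{prop:quartic} is a spherical counterpart in physical space, with an explicit constant and remainder.

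\item For the higher chaoses we follow the known strategy of using a Kac--Rice bound near the diagonal and powers of the covariance away from it; see \cite{A,NPR,G,ST1,ST2}. We carry it out pointwise, after a Gaussian smoothing. This avoids both a decomposition into cells and a separate proof of $L^2$ convergence.

\item Two steps are borrowed as they stand: Green's formula for the second chaos (see \cite{NPR,ST1}), and the inequality that bounds the contractions in Section \ref{sec:clt} (see \cite{NPR,T}).
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:outline} states the two propositions on which everything rests, and Section \ref{sec:aux} introduces the smoothed nodal density. The proofs are in Section \ref{sec:proofs}. Section \ref{sec:further} recovers \eqref{wigman} and the decorrelation of local and global lengths. The facts about Legendre polynomials are in Section \ref{sec:tools}.

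\subsection{Some conventions}
We write $\ll$ and $O(\cdot)$ interchangeably, and we abbreviate
$$T=T_\ell,\qquad B=B_r,\qquad L=\ell+\tfrac12,\qquad k=\sqrt{\ell(\ell+1)/2}.$$
For a pair of points $x,y\in S^2$ we put
$$\theta=d(x,y),\qquad \psi=L\sin\theta,\qquad u(\theta)=P_\ell(\cos\theta).$$
The norm of a matrix is its operator norm, and $\|\cdot\|_2$ is the $L^2$ norm for the standard Gaussian measure.

\section{On the proof of the main results}\label{sec:outline}

In any orthonormal frame of the tangent plane at $x$, the vector
$$X(x):=(T(x),V(x)),\qquad V(x):=\nabla T(x)/k,$$
is standard Gaussian in $\R^3$. We write points of $\R^3$ as $h=(a,b)$, with $a\in\R$ and $b\in\R^2$.

A \emph{form} of degree $n$ is a real symmetric $n$-linear form $f$ on $\R^3$. We identify it with a symmetric tensor, and with the homogeneous polynomial $f(h)=f(h,\dots,h)$. Let $H_f$ be obtained from this polynomial by replacing each monomial $a^ib_1^jb_2^m$ with $H_i(a)H_j(b_1)H_m(b_2)$. We call $f$ \emph{radial} if it depends on $b$ only through $|b|$. In that case $H_f(X(x))$ does not depend on the frame, and we set
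$$I(f):=k\int_BH_f(X(x))\,dx .$$
For example, $\cM_{\ell,r}=I(-a^4/96)$. The first proposition reduces the nodal length to a quartic form.

\begin{prop}\label{prop:dec}
Let $p_4:=\frac1{128}(8a^4-8a^2|b|^2-|b|^4)$. Then
$$\cZ_{\ell,r}=\tfrac12k|B|+I(p_4)+\mathcal E,$$
where $\mathcal E$ is centred, $E[\mathcal E^2]=O(r^2)$, and $\mathcal E$ is orthogonal to $I(f)$ for every radial form $f$ of degree $4$.
\end{prop}

The second proposition handles all quartic forms at once. Extend forms multilinearly to $\mathbb C^3$, and define
$$w:=(1,i\sqrt2,0),\qquad c(f):=f(w,w,\bar w,\bar w)\in\R .$$
The vector $w$ is the value and normalized gradient, at the origin, of the plane wave $e^{i\sqrt2kx_1}$, which has the same eigenvalue as $T$.

\begin{prop}\label{prop:quartic}
For radial forms $f,g$ of degree $4$,
$$\Cov(I(f),I(g))=\frac{36}\pi\,c(f)\,c(g)\,|B|\log(r\ell)+O_{f,g}(r^2).$$
\end{prop}

The reason is that the covariance matrix of $X(x)$ and $X(y)$ looks, at large distance, like that of a single plane wave travelling from $x$ to $y$ (Lemma \ref{lem:cov}).

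\section{Auxiliary functions}\label{sec:aux}

We recall two standard facts on Hermite expansions \cite[Chapters 1 and 2]{NP}. Let $X,Y$ be jointly Gaussian, each standard in $\R^3$, and let $C=E[XY^t]$. First, every $F$ with $\|F\|_2<\infty$ is an orthogonal sum $\sum_nH_{f_n}$ with $\deg f_n=n$. The forms $f_n$ are the terms of the Taylor series
\begin{equation}\label{gen}
E[F(X+h)]=E\big[F(X)e^{\langle h,X\rangle-|h|^2/2}\big]=\sum_{n\ge0}f_n(h).
\end{equation}
Second, $H_f(X)$ and $H_g(Y)$ are orthogonal if the degrees differ, while if both degrees equal $n$,
\begin{equation}\label{wick}
E[H_f(X)H_g(Y)]=n!\,\langle f,C^{\otimes n}g\rangle,\qquad
|E[H_f(X)H_g(Y)]|\le\|C\|^n\|H_f\|_2\|H_g\|_2 .
\end{equation}
By bilinearity, the identity reduces to $E[H_n(\langle\xi,X\rangle)H_n(\langle\eta,Y\rangle)]=n!\langle\xi,C\eta\rangle^n$ for unit vectors $\xi,\eta$. The inequality follows from it, because $\|H_f\|_2^2=n!\langle f,f\rangle$.

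For $\eps>0$ let $\phi_\eps$ be the centred Gaussian density of variance $\eps^2$. Our smoothed nodal density is
$$F_\eps(a,b):=\phi_\eps(a)\,|b|=\sum_{n\ge0}H_{p_n^\eps}(a,b).$$
The forms $p_n^\eps$ are radial, and they vanish for odd $n$.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item[(i)] $\|H_{p_n^\eps}\|_2\le1$ for all $n$ and $\eps$.
\item[(ii)] As $\eps\to0$, we have $p_0^\eps\to\frac12$, $\ p_2^\eps\to p_2:=\frac18(|b|^2-2a^2)$ and $p_4^\eps\to p_4$.
\item[(iii)] For $0<\theta<\pi$, we have $E[F_\eps(X(x))F_\eps(X(y))]\le(1-u(\theta)^2)^{-1/2}$.
\item[(iv)] Almost surely, $k\int_BF_\eps(X(x))\,dx\to\cZ_{\ell,r}$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $s=1+\eps^2$, and let $V$ be standard Gaussian in $\R^2$. We have $E[\phi_\eps(\cN+a)]=(2\pi s)^{-1/2}e^{-a^2/2s}$. So, by \eqref{gen}, the component of degree $2j$ of $\phi_\eps$ has squared norm
$$\frac1{2\pi s^{2j+1}}\,\frac{(2j)!}{4^j(j!)^2}\le\frac1{2\pi}.$$
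The function $H_{p_n^\eps}$ is the orthogonal sum over $j$ of these components, multiplied by the components of degree $n-2j$ of $|b|$. Hence $\|H_{p_n^\eps}\|_2^2\le\frac1{2\pi}E|V|^2\le1$.

(ii) The moments $E|V|$, $E|V|^3$, $E|V|^5$ equal $\sqrt{\pi/2}$ times $1$, $3$, $15$. Expanding the exponential in \eqref{gen} and averaging over the direction of $V$, we get
$$E|V+b|=\sqrt{\tfrac\pi2}\,e^{-|b|^2/2}\big(1+\tfrac34|b|^2+\tfrac{15}{64}|b|^4+\cdots\big)
=\sqrt{\tfrac\pi2}\,\big(1+\tfrac14|b|^2-\tfrac1{64}|b|^4+\cdots\big).$$
Thus $p_n^\eps$ tends to the term of degree $n$ in
$\frac12(1-\frac12a^2+\frac18a^4-\cdots)(1+\frac14|b|^2-\frac1{64}|b|^4+\cdots)$.

(iii) Let $U=(T(x)+\eps\xi_1,T(y)+\eps\xi_2)$, where $\xi_1,\xi_2$ are standard Gaussian, independent of each other and of $T$. Given $T$, the density of $U$ at the origin is $\phi_\eps(T(x))\phi_\eps(T(y))$. By Bayes' formula, the expectation in (iii) therefore equals
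$$\frac{E\big[\,|V(x)|\,|V(y)|\ \big|\ U=0\big]}{2\pi\sqrt{s^2-u(\theta)^2}}.$$
Conditioning on $U=0$ leaves $V(x)$ and $V(y)$ centred and does not increase their variances. By Cauchy--Schwarz, the numerator is at most $2$.

(iv) A smooth random map from a surface to $\R^3$ with bounded one-point densities almost surely has no zeros (Bulinskaya's lemma, \cite[Lemma 11.2.10]{AT}). Applied to $X$ in local frames, this shows that $0$ is a regular value of $T$. Also, the restriction of $T$ to $\partial B$ is almost surely a nonzero trigonometric polynomial, so it has finitely many zeros. By the implicit function theorem, $\Lambda(t):=\len(T^{-1}(t)\cap B)$ is then continuous at $t=0$. By the co-area formula, $\Lambda$ is integrable and
$$k\int_BF_\eps(X(x))\,dx=\int_\R\phi_\eps(t)\Lambda(t)\,dt\longrightarrow\Lambda(0).\qedhere$$
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

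\subsection{Proof of Theorem \ref{thm:var} (Asymptotics for the variance)}

\begin{proof}[Proof of Theorem \ref{thm:var} and Proposition \ref{prop:corr}, assuming Propositions \ref{prop:dec} and \ref{prop:quartic}]
The number $6c(f)$ is the coefficient of $s^2t^2$ in $f(sw+t\bar w)$. Substituting $a=s+t$ and $|b|^2=b_1^2+b_2^2=-2(s-t)^2$, we find
$$c(a^4)=1,\qquad c(a^2|b|^2)=\tfrac23,\qquad c(|b|^4)=4 .$$
Therefore
$$c(p_4)=\tfrac1{128}\big(8-\tfrac{16}3-4\big)=-\tfrac1{96}=c(-a^4/96).$$
Since $36/96^2=1/256$, Proposition \ref{prop:quartic} shows that the variances of $I(p_4)$ and $\cM_{\ell,r}$, and their covariance, all equal $\frac{|B|}{256\pi}\log(r\ell)+O(r^2)$. By Proposition \ref{prop:dec},
$$\Var(\cZ_{\ell,r})=\Var(I(p_4))+O(r^2),\qquad\Cov(\cZ_{\ell,r},\cM_{\ell,r})=\Cov(I(p_4),\cM_{\ell,r}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Let $G_\eps:=\sum_{n\ge6}H_{p_n^\eps}$ and $R_\eps:=k\int_BG_\eps(X(x))\,dx$, so that
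\begin{equation}\label{split}
k\int_BF_\eps(X(x))\,dx=I(p_0^\eps)+I(p_2^\eps)+I(p_4^\eps)+R_\eps .
\end{equation}
Let $C=E[X(x)X(y)^t]$. By Lemma \ref{lem:cov}, there is an absolute constant $\psi_0\ge1$ such that $\|C\|\le\frac12$ for $\psi\ge\psi_0$. In this range, \eqref{wick} and Lemma \ref{lem:F}(i) give
$$E[G_\eps(X(x))G_\eps(X(y))]\le\sum_{n\ge6}\|C\|^n\ll\psi^{-3}.$$
For $0<\psi\le\psi_0$, we subtract the three terms of degrees $0,2,4$, each at most $1$ in absolute value. By Lemma \ref{lem:F}(iii) and Lemma \ref{lem:near},
$$E[G_\eps(X(x))G_\eps(X(y))]\le E[F_\eps(X(x))F_\eps(X(y))]+3\ll\psi^{-1}.$$
In both cases the upper bound is $O(\psi^{-1}(1+\psi)^{-2})$. Hence, uniformly in $\eps$,
$$E[R_\eps^2]\ll k^2|B|\int_0^\pi\frac{\sin\theta\,d\theta}{\psi(1+\psi)^2}
=\frac{k^2|B|}L\int_0^\pi\frac{d\theta}{(1+L\sin\theta)^2}\ll r^2 .$$
Now let $\eps\to0$ in \eqref{split}. By Lemma \ref{lem:F}(ii) and (iv), $R_\eps$ converges almost surely to
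$$R:=\cZ_{\ell,r}-\tfrac12k|B|-I(p_2)-I(p_4).$$
Being bounded in $L^2$, it also converges weakly. Thus $E[R^2]\ll r^2$, and $R$, like $R_\eps$, is orthogonal to $I(f)$ whenever $\deg f\le4$. In particular $R$ is centred.

Finally, $H_{p_2}=p_2$ and $\Delta_{S^2}T=-2k^2T$. With $\nu$ the outer unit normal, Green's formula gives
$$I(p_2)=\frac1{8k}\int_B\big(|\nabla T|^2+T\Delta_{S^2}T\big)\,dx=\frac18\int_{\partial B}T\,\langle V,\nu\rangle\,d\!\len .$$
The last integrand is a product of two independent standard Gaussians, so Minkowski's inequality gives $E[I(p_2)^2]^{1/2}\le\frac18\len(\partial B)\ll r$. Since $I(p_2)$ is centred and orthogonal to all $I(f)$ of degree $4$, we may take $\mathcal E=I(p_2)+R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
Constants may depend on $f$ and $g$. Put $\kappa(\theta):=E[H_f(X(x))H_g(X(y))]$, which is $O(1)$. For $\psi\ge1$, Lemma \ref{lem:cov} says that
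$$C=\frac{e^{i\omega}\,\bar ww^t+e^{-i\omega}\,w\bar w^t}{\sqrt{2\pi\psi}}+O(\psi^{-3/2}),\qquad\omega=L\theta-\frac\pi4 .$$
We insert this in \eqref{wick} and expand the fourth tensor power. As $f$ and $g$ are symmetric, the binomial theorem gives
\begin{equation}\label{kappa}
\kappa(\theta)=\frac{Q(\omega)}{\psi^2}+O(\psi^{-3}),\qquad
Q(\omega)=\frac6{\pi^2}\sum_{j=0}^4\binom4je^{i(2j-4)\omega}f(\bar w^j,w^{4-j})\,g(w^j,\bar w^{4-j}),
\end{equation}
where the exponents indicate repeated arguments. Only the term $j=2$ does not oscillate, and it equals $Q_0:=36\,c(f)c(g)/\pi^2$.

It remains to integrate. For $2/L\le\theta\le r$ we have $\psi\ge1$, and \eqref{kappa} becomes
$$L^2\kappa(\theta)\sin\theta=\frac{Q(\omega)}\theta+O\Big(1+\frac1{L\theta^2}\Big).$$
An integration by parts shows that $\int_2^{rL}e^{imt}\,dt/t=O(1)$ for integers $m\ne0$. The range $\theta\le2/L$ contributes $O(1)$, and so
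\begin{equation}\label{radial}
L^2\int_0^r\kappa(\theta)\sin\theta\,d\theta=Q_0\log(r\ell)+O(1).
\end{equation}

Now fix $x\in B$, let $t=d(x,N)$, and compare $B$ with the cap of radius $r$ centred at $x$. They differ only at points $y$ with $r-t\le\theta\le r+t$. We have $|\kappa|\ll\psi^{-2}$ everywhere, and $\sin\theta\gg\min(\theta,2r-\theta)$ on $[0,2r]$. Hence
$$L^2\bigg|\int_B\kappa(d(x,y))\,dy-2\pi\int_0^r\kappa(\theta)\sin\theta\,d\theta\bigg|\ll\int_{r-t}^{r+t}\frac{d\theta}{\sin\theta}\ll\log\frac r{r-t}.$$
The integral of the right-hand side over $x\in B$ is at most $2\pi r\int_0^r\log\frac r{r-t}\,dt=2\pi r^2$. Together with \eqref{radial}, this gives
$$\Cov(I(f),I(g))=k^2\int_B\int_B\kappa(d(x,y))\,dy\,dx=2\pi\frac{k^2}{L^2}\,Q_0|B|\log(r\ell)+O(r^2).$$
Since $k^2/L^2=\frac12+O(\ell^{-2})$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt} (Central Limit Theorem)}\label{sec:clt}

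We use the Stein--Malliavin bound \cite[Theorem 5.1.3 and Lemma 5.2.4]{NP}. It states that if $Y$ belongs to the fourth Wiener chaos, with symmetric kernel $m$ and variance $\sigma^2>0$, then
\begin{equation}\label{stein}
d_W(Y/\sigma,\cN)\ll\sigma^{-2}\max_{1\le j\le3}\|m\otimes_jm\|,
\end{equation}
where $\otimes_j$ is the contraction of $j$ indices.

Write $T(x)=\langle\xi,e_x\rangle$, with $\xi$ standard Gaussian in $\R^{2\ell+1}$ and $\langle e_x,e_y\rangle=u(d(x,y))$. The kernel of $\cM_{\ell,r}$ is $m=-\frac k{96}\int_Be_x^{\otimes4}\,dx$. With $u_{\alpha\beta}:=|u(d(x_\alpha,x_\beta))|$, we get
$$\|m\otimes_jm\|^2\le k^4\int_{B^4}u_{12}^j\,u_{13}^{4-j}\,u_{24}^{4-j}\,u_{34}^j\,dx_1\,dx_2\,dx_3\,dx_4 .$$
Let $S_j:=\sup_{x\in B}\int_B|u(d(x,y))|^j\,dy$. By Lemma \ref{lem:cov}, $|u|\ll(1+\psi)^{-1/2}$. As $\psi$ is invariant under $\theta\mapsto\pi-\theta$, it follows that $S_j\ll\int_0^{2r}(1+\ell\theta)^{-j/2}\theta\,d\theta$. Thus
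$$S_j\ll\ell^{-j/2}r^{2-j/2}\quad(1\le j\le3),\qquad S_4\ll\ell^{-2}\log(r\ell).$$
We use $u_{12}^ju_{13}^{4-j}\le u_{12}^4+u_{13}^4$ and integrate in the order $x_1,x_2,x_3,x_4$, to obtain
$$\|m\otimes_jm\|^2\le2k^4\,S_4\,S_{4-j}\,S_j\,|B|\ll r^4\log(r\ell).$$

Let $\tilde\cZ$ and $\tilde\cM$ be the standardizations of $\cZ_{\ell,r}$ and $\cM_{\ell,r}$. For large $r\ell$, Proposition \ref{prop:corr} gives $\Var(\cM_{\ell,r})\gg r^2\log(r\ell)$, so \eqref{stein} yields $d_W(\tilde\cM,\cN)\ll1/\sqrt{\log(r\ell)}$. By the same proposition,
$$d_W(\tilde\cZ,\tilde\cM)^2\le E[(\tilde\cZ-\tilde\cM)^2]=2-2\Corr(\cZ_{\ell,r},\cM_{\ell,r})\ll\frac1{\log(r\ell)}.$$
The triangle inequality completes the proof. \qed

\section{Further Result: Local and global nodal lengths}\label{sec:further}

Since $T(-x)=(-1)^\ell T(x)$, almost surely $\cZ(T_\ell)=2\cZ_{\ell,\pi/2}$. The case $r=\pi/2$ of our theorems therefore contains \eqref{wigman} and the Central Limit Theorem of \cite{MRW}. We also recover \cite[Proposition 2.3]{T}.

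\begin{prop}
As $r\ell\to\infty$,
$$\Corr(\cZ_{\ell,r},\cZ(T_\ell))\sim\bigg(\frac{|B_r|\log\ell}{2\pi\log(r\ell)}\bigg)^{1/2},$$
and this tends to zero if also $r\to0$.
\end{prop}

\begin{proof}
By isotropy, the covariance does not depend on the centre of the cap. Averaging over the centre, we find that it equals $\frac{|B_r|}{4\pi}\Var(\cZ(T_\ell))$. Now apply \eqref{variance} and \eqref{wigman}. For the last claim, note that $r^2\log\ell/\log(r\ell)=r^2+r^2\log(1/r)/\log(r\ell)$.
\end{proof}

\section{Technical tools}\label{sec:tools}

We use two classical formulas. The first \cite[Theorem 8.21.13]{Sz} says that, for fixed $\alpha>-1$ and $\delta>0$, and uniformly for $\delta/n\le\theta\le\pi-\delta/n$, the Jacobi polynomials satisfy
\begin{equation}\label{jacobi}
P_n^{(\alpha,\alpha)}(\cos\theta)=\frac{\cos\big((n+\alpha+\frac12)\theta-\frac\pi2(\alpha+\frac12)\big)+O\big((n\sin\theta)^{-1}\big)}{\sqrt{\pi n}\,(\frac12\sin\theta)^{\alpha+1/2}}.
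\end{equation}
The second is the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}: $P_\ell(\cos(z/\ell))$ tends to the Bessel function $J_0(z)$, locally uniformly in $z\in\mathbb C$.

\begin{lem}\label{lem:cov}
Let $\psi\ge1$ and $\omega=L\theta-\pi/4$. At $x$ and at $y$, take the frame tangent and normal to the geodesic from $x$ to $y$. Then $C=E[X(x)X(y)^t]$ satisfies
$$C=\sqrt{\frac2{\pi\psi}}\ \mathrm{Re}\big(e^{i\omega}\,\bar ww^t\big)+O(\psi^{-3/2}).$$
In particular $|u|\le\|C\|\ll(1+\psi)^{-1/2}$, and this holds for all $x,y$ because $\|C\|\le1$.
\end{lem}

\begin{proof}
Place $x,y$ on the equator. Points with latitudes $\lambda_1,\lambda_2$ and difference of longitudes $\theta$ have scalar product $\cos\lambda_1\cos\lambda_2\cos\theta+\sin\lambda_1\sin\lambda_2$. Differentiating the covariance at $\lambda_1=\lambda_2=0$, we get
$$C=\begin{pmatrix}u&u'/k&0\\-u'/k&-u''/k^2&0\\0&0&-u'/(k^2\sin\theta)\end{pmatrix}.$$
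Let $A=\sqrt{2/(\pi\psi)}$. Since $P_\ell=P_\ell^{(0,0)}$ and $P_\ell'=\frac{\ell+1}2P_{\ell-1}^{(1,1)}$, formula \eqref{jacobi} gives
$$u=A\cos\omega+O(\psi^{-3/2}),\qquad u'/k=-\sqrt2A\sin\omega+O(\psi^{-3/2}).$$
Hence $u'/(k^2\sin\theta)=O(\psi^{-3/2})$, and Legendre's equation $u''+u'\cot\theta+2k^2u=0$ gives $-u''/k^2=2u+O(\psi^{-3/2})$. It remains to note that
$$\mathrm{Re}\big(e^{i\omega}\,\bar ww^t\big)=\begin{pmatrix}\cos\omega&-\sqrt2\sin\omega&0\\\sqrt2\sin\omega&2\cos\omega&0\\0&0&0\end{pmatrix}.\qedhere$$
\end{proof}

\begin{lem}\label{lem:near}
For fixed $\psi_0$ and all large $\ell$, we have $1-u(\theta)^2\gg_{\psi_0}\psi^2$ whenever $\psi\le\psi_0$.
\end{lem}

\begin{proof}
By symmetry we may assume $\theta\le\pi/2$. Then $z=\ell\theta$ is bounded, and $\psi\le2z$. By the Mehler--Heine formula and the maximum principle, the entire functions $(1-P_\ell(\cos(z/\ell))^2)/z^2$ converge locally uniformly to $(1-J_0(z)^2)/z^2$. This limit is positive on $\R$: it equals $\frac12$ at the origin, and $|J_0(z)|<1$ for real $z\neq0$.
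\end{proof}

\end{document}
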